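# Semidefinite programming for inference and learning in a kinetic Ising model with hidden spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that provably reconstructs a synchronous kinetic Ising network from its visible spins. It needs no initial guess and allows couplings between hidden spins. It requires that the hidden spins act on the visible ones along nearly orthogonal directions, and that the local fields do not freeze the spins. With bounded fields and up to order $N/\log N$ hidden spins, it recovers the entire hidden history without error, and so learns the couplings as accurately as if nothing were hidden. For fully connected Gaussian or binary bonds of any fixed strength, recorded in repeated trials, recovery is exact for up to $N^{1-o(1)}$ hidden spins. At a small fixed ratio of hidden to visible spins, the error is below any power of that ratio.

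## 1. Introduction

Recordings of neural circuits and other interacting systems nearly always miss part of the system. The kinetic Ising model with hidden spins is a standard setting for this problem. One wants to infer the hidden states and to learn the couplings. Both tasks are difficult, because the likelihood is a sum over all hidden histories and is not concave in the couplings.

Existing methods alternate an approximate inference step with an update of the couplings. Dunn and Roudi [1] and Tyrcha and Hertz [2] used mean-field and TAP equations. Battistin, Hertz, Tyrcha and Roudi [3] improved on TAP by running Belief Propagation (BP) on a system with $-1$ replicas. Their method excludes hidden-to-hidden couplings, and their simulations start from couplings with the correct signs. Later work has treated unknown numbers of hidden spins [4], missing data [5] and latent spiking models [6], and the inference error at known couplings has been computed with replicas [7]. To our knowledge, none of these learning methods has been proved to find the couplings.

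Guarantees exist for neighbouring problems. These include sparse ferromagnetic Boltzmann machines [8], binary variables observed through a linear map [9, 10], and Ising time series with a known interaction matrix and a low-rank latent field [11]. They do not cover a dense nonlinear network whose hidden spins take part in the dynamics.

Here we prove such a guarantee. The algorithm alternates two convex steps. The first estimates the fields on the visible spins, and the second extracts the hidden spins from those fields. Each round at least halves a bound on the error, down to an explicit floor, and this holds from an empty initial guess.

For networks with bounded total input to each spin, the assumption on the fields is automatic, so a single trajectory suffices. For the ensembles of [3] we verify it for repeated trials. For one long trajectory of those ensembles it remains an assumption.

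Several ingredients are borrowed. The first step extends one-bit matrix completion [12]. The second exploits $\sigma^2=1$, as constant-modulus algorithms do [13], through an argument in the spirit of the Friedgut–Kalai–Naor theorem [14]. Its relaxation follows [15], and its spectral constraint and Gaussian rounding are those of Ma, Shi and Steurer [16] (see also [17]). Relying on the noise of the last update instead of mixing follows [18]. The new elements are a factorization whose error is linear in the error of its input, and the contraction that this makes possible.

Section 2 sets up the model and analyses the two steps. Section 3 proves the main theorem and applies it to several bond distributions. Section 4 discusses the limitations.

## 2. Formulation of the model

There are $n$ visible spins $s_i$ and $m$ hidden spins $\sigma_a$, all $\pm1$. Put $N=n+m$ and $x=(s,\sigma)$. The dynamics is

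$$
P[x(t+1)\mid x(t)]=\prod_k\frac{e^{x_k(t+1)f_k(t)}}{2\cosh f_k(t)},\qquad f(t)=Wx(t),\qquad W=\begin{pmatrix}J&K\\L&M\end{pmatrix}.\tag{1}
$$

The model of [3] has $M=0$. The state $x(0)$ is arbitrary, and we observe $s(1),\dots,s(T+1)$. Permuting the hidden spins or reversing their signs, with the matching change in $W$, does not affect the visible process. All recovery statements are up to such a relabelling.

Let $S,\Sigma,X$ be the matrices with columns $s(t),\sigma(t),x(t)$ for $1\le t\le T$. The visible fields form the matrix $H=JS+K\Sigma$. Angle brackets denote averages over these times. For matrices with $T$ columns we use

$$(A,A')=\operatorname{tr}(AA'^{\top})/T,\qquad \|A\|^2=(A,A).$$

The Frobenius, operator, nuclear and entrywise $\ell_1$ norms carry the subscripts $F$, op, $*$ and $1$, and are not normalized.

### 2.1. Introducing the assumptions

Let $\eta$ be a sufficiently small absolute constant. Let $B\ge1$ and $0\le\epsilon\le1$. Write $d_k(t)=\operatorname{sech}^2f_k(t-1)$ for the conditional variance of $x_k(t)$, and put $\omega(f)=\mathbf 1\{|f|>B\}+(|f|-B)_+^2$.

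* **(A1)** The $m$ singular values of $K$ lie in $[(1-\eta)\gamma,\gamma]$, and $\|W\|_F\le N$.
* **(A2)** $\langle d_kd_l\rangle\ge e^{-4B}$ for all $k,l$.
* **(A3)** $\sum_{t=0}^T\sum_i\omega(f_i(t))\le\epsilon nT$ and $\sum_{t=0}^T\sum_a\omega(f_a(t))\le\epsilon mT$.

If all fields are at most $B$ in magnitude, then (A2) holds and (A3) holds with $\epsilon=0$. Some such condition is needed even without hidden spins, since a spin that never fluctuates does not reveal its couplings. The algorithm is given $m,\gamma,B,\epsilon$.

Throughout, $C$ is an absolute constant, $\Lambda$ is a quantity of the form $Ce^{CB}$, and $\delta$ is a quantity of the form $N^C/\sqrt T$. Each may change from line to line. We assume $T\ge N^C$ and $\gamma\ge\Lambda$. In particular $e^B\le N$, so $\Lambda\delta$ is again of the form $\delta$. Convex programs are treated as solved exactly, since solver errors can be absorbed in $\delta$.

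We use one concentration fact repeatedly. Take at most $\exp(N^3)$ adapted sequences, fixed in advance and bounded by $N^C$. By Azuma's inequality, except with probability $e^{-N}$,

$$
\text{each time average is within }\delta\text{ of the average of its one-step conditional means.}\tag{2}
$$

Let $\xi(t)=x(t+1)-\tanh f(t)$. Let $\Xi$ and $\Xi_{\rm h}$ collect its visible and hidden parts. From (2) and (A2),

$$
\frac{XX^\top}{T}\succeq\tfrac12e^{-4B}I,\qquad\|\Xi\|_{\rm op}\le2\sqrt T,\qquad\frac{\|\Xi X^\top\|_F}{T}\le\delta.\tag{3}
$$

The last two bounds also hold for $\Xi_{\rm h}$.

### 2.2. Learning rule for the fields

A guess consists of a matrix $\hat K$ and a sign matrix $\hat\Sigma$. It has *radius* $r$ if, after relabelling,

$$\|\hat K-K\|_F\le\gamma r,\qquad\|\hat\Sigma-\Sigma\|\le r.$$

The guess $\hat K=0$, with any $\hat\Sigma$, has radius $2\sqrt m$.

Define $\psi(f)=\log\cosh f+\frac12(|f|-B)_+^2$, so that $e^{-2B}\le\psi''\le2$. Given a guess of radius $r\le N^C$, let $\hat H$ minimize

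$$\Big\langle\sum_i\big[\psi(H'_{it})-s_i(t+1)H'_{it}\big]\Big\rangle$$

over the convex set of matrices

$$
\begin{gathered}
H'=J'S+K'\hat\Sigma+\hat KV'+Z',\qquad\|J'\|_F\le N,\qquad\|K'-\hat K\|_F\le\gamma r,\\
|V'_{at}|\le2,\qquad\|V'\|_1\le r^2T,\qquad\|Z'\|_*\le\gamma r^2\sqrt T .
\end{gathered}\tag{4}
$$

The matrix $V'$ corrects wrong hidden states. The matrix $Z'$ absorbs the product of the errors in $\hat K$ and $\hat\Sigma$.

**Lemma 1.** *For fixed $\lambda\ge1$,*

$$
\frac{\|\hat H-H\|^2}{\gamma^2}\le\Lambda\left[\frac{\lambda r^2}{\gamma}+me^{-\lambda^2/2}+\frac{n\epsilon}{\gamma^2}\right]+\delta .
$$

*Proof.* The true $H$ is feasible, with $J'=J$, $K'=K$, $V=\Sigma-\hat\Sigma$ and $Z=(K-\hat K)V$. Indeed, $V$ has entries $0,\pm2$, so $\|V\|_1=\|V\|_F^2/2$. Also $\|Z\|_*\le\|K-\hat K\|_F\|V\|_F$.

The gradient of the loss at $H$ is $-\Xi$ plus a matrix of norm at most $\sqrt{n\epsilon}$. Strong convexity therefore gives

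$$
\tfrac12e^{-2B}\|\hat H-H\|^2\le(\Xi,\hat H-H)+\sqrt{n\epsilon}\,\|\hat H-H\|.\tag{5}
$$

For any feasible $H'$,

$$
\begin{aligned}
H'-H={}&\big[(J'-J)S+(K'-K)\Sigma\big]+K(V'-V)\\
&+\big[(\hat K-K)(V'-V)-(K'-K)V+Z'-Z\big].
\end{aligned}
$$

By (3), the first bracket has inner product at most $\delta$ with $\Xi$. Since $\|V'\|^2\le2r^2$, the last bracket has nuclear norm at most $7\gamma r^2\sqrt T$. It thus contributes at most $14\gamma r^2$.

Each entry of $K^\top\Xi$ is conditionally sub-Gaussian with variance parameter $\gamma^2$. The part of its magnitude above $\lambda\gamma$ has conditional mean at most $2\gamma e^{-\lambda^2/2}$. Splitting the entries at this level and using (2),

$$(K^\top\Xi,V'-V)\le2\lambda\gamma r^2+8m\gamma e^{-\lambda^2/2}+\delta .$$

Substituting the three bounds in (5) proves the lemma. ∎

### 2.3. Calculating $\Sigma$, $J$ and $K$

**Lemma 2.** *Given $\hat H$ and $\kappa$ with $\|\hat H-H\|^2\le\gamma^2\kappa$, a randomized polynomial-time procedure returns $\hat\Sigma,\hat J,\hat K$ such that, after relabelling,*

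$$
\|\hat\Sigma-\Sigma\|^2+\frac{\|\hat J-J\|_F^2+\|\hat K-K\|_F^2}{\gamma^2}\le\Lambda(\kappa+m\epsilon)+\delta .
$$

*The procedure fails with probability at most $1/(NT)$.*

The error $\hat H-H$ may be adversarial. It is essential that the bound is linear in $\kappa$. The proof takes the rest of this section.

#### 2.3.1. The relaxation

Let $\Pi$ project $\mathbb R^T$ onto the orthogonal complement of the rows of $S$. Let $U$ contain the top $m$ left singular vectors of $\hat H\Pi$, and put $A=U^\top\hat H\Pi/\gamma$.

Write $K=\gamma QG$, where $Q$ has orthonormal columns and $(1-\eta)I\preceq G\preceq I$. Since $H\Pi=K\Sigma\Pi$ has rank at most $m$, the optimality of the truncated singular value decomposition gives $\|UA-QG\Sigma\Pi\|\le2\sqrt\kappa$.

The cross term in this squared distance is linear in the contraction $U^\top Q$. A linear function of a contraction is maximized at an orthogonal matrix $\Omega$, so $\|A-\Omega G\Sigma\Pi\|\le2\sqrt\kappa$. The procedure below does not depend on the choice of orthonormal basis of $\mathbb R^m$. We may therefore take $\Omega=I$:

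$$A=G\Sigma\Pi+\Delta,\qquad\|\Delta\|^2\le4\kappa .$$

A degree-8 *pseudo-expectation* $\tilde{\mathbb E}$ is a linear functional on polynomials of degree at most 8, with $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}p^2\ge0$. A constraint $g=0$ means $\tilde{\mathbb E}gp=0$, and $g\ge0$ means $\tilde{\mathbb E}gp^2\ge0$, for all $p$ of admissible degree. Such functionals obey the Cauchy–Schwarz inequality and can be found by semidefinite programming [16].

Put $\mathsf E=m\tilde{\mathbb E}$ and $\chi=(1-\eta)^{-2}$. We find a pseudo-expectation in variables $u\in\mathbb R^m$ and $z\in\mathbb R^T$ such that

$$
z_t^2=1,\quad1\le|u|^2\le\chi,\quad I\preceq\mathsf E\,uu^\top\preceq\chi I,\quad\mathsf E\|u^\top A-z^\top\Pi\|^2\le4\chi\kappa .\tag{6}
$$

This is feasible: choose $a$ uniformly, and take $u=G^{-1}e_a$ and $z_t=\sigma_a(t)$.

For the analysis, put $w=Gu$. Then $|w|^2=1+O(\eta)$ and $\mathsf E\,ww^\top=I+O(\eta)$. Define the tensors $\mathcal T_u=\mathsf E\,u^{\otimes4}$ and $\mathcal T_w=\mathsf E\,w^{\otimes4}$. By Cauchy–Schwarz, on any four unit vectors they are at most $1+O(\eta)$ in magnitude and differ by $O(\eta)$.

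Let

$$y_t=w\cdot\sigma(t)+\tilde w\cdot s(t),$$

where $\tilde w$ is the linear function of $(w,z)$ for which $(y-z)^\top=(w^\top\Sigma-z^\top)\Pi$. By (3), the pseudo-moments of $(w,\tilde w)$ are bounded by $N^C$. The residual $R=\langle(y-z)^2\rangle$ equals $\|u^\top A-z^\top\Pi-u^\top\Delta\|^2$. Hence (6) gives

$$\mathsf ER\le16\chi\kappa\le20\kappa .\tag{7}$$

#### 2.3.2. Thermal noise selects single spins

A combination of several fluctuating spins cannot stay close to $\pm1$. To make this quantitative, put $F=\sum_{a\ne b}w_a^2w_b^2$. We claim that

$$\mathsf EF\le\Lambda\kappa+\delta .\tag{8}$$

Let $\sigma'(t)$ be an independent copy of $\sigma(t)$ given the past, and define

$$\theta=\tfrac12\big(\sigma(t)-\sigma'(t)\big),\qquad q_t=\sum_{a\ne b}w_aw_b\theta_a\theta_b .$$

In this subsection, angle brackets also average over $\sigma'$.

Condition on the past, on $s(t)$, on the set where the two copies disagree, and on their common values elsewhere. The nonzero $\theta_a$ are then independent fair signs, and $y_t$ is affine in them. Each $a$ lies in the disagreement set independently, with probability $d_a/2$. Writing $\mathbb E_t$ for expectation given the past, we obtain

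$$
\mathbb E_tq_t=0,\qquad\mathbb E_ty_t^2q_t=\tfrac12\sum_{a\ne b}d_ad_bw_a^2w_b^2,\qquad\mathbb E_tq_t^2\le2F .
$$

We also need the following inequality from [19]. For multilinear polynomials $y,q$ of degrees $k,l$ in fair signs,

$$3^{k+l}\,\mathbb Ey^2\,\mathbb Eq^2-\mathbb Ey^2q^2$$

is a sum of squares in their coefficients. To see this, write $y=y_0+\theta y_1$ and $q=q_0+\theta q_1$ for one sign $\theta$. Averaging over that sign gives

$$\mathbb E_\theta\,y^2q^2\le y_0^2q_0^2+y_1^2q_1^2+3y_0^2q_1^2+3y_1^2q_0^2,$$

and induction on the number of signs completes the proof. In our case it yields $\mathbb E_ty_t^2q_t^2\le54F\,\mathbb E_ty_t^2$.

Apply (2) to each coefficient of these polynomials in $(w,\tilde w)$. The coefficients are fixed in advance, so it does not matter that $\mathsf E$ depends on the data. Using (A2) and $y^2-1=(y-z)(y+z)$,

$$
\tfrac12e^{-4B}\,\mathsf EF-\delta\le\mathsf E\langle(y^2-1)q\rangle\le(\mathsf ER)^{1/2}\big(\mathsf E\langle(2y^2+2)q^2\rangle\big)^{1/2}.
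$$

Moreover $\langle y^2\rangle\le2+2R$ and $F\le2$, so

$$\mathsf E\langle(2y^2+2)q^2\rangle\le108\,\mathsf E\big[F\langle y^2\rangle\big]+4\,\mathsf EF+\delta\le C(\mathsf EF+\mathsf ER)+\delta .$$

It follows that $\mathsf EF\le\Lambda\,\mathsf ER+\delta$. With (7), this proves (8).

Call a hidden index $a$ *good* if $\mathsf E\,w_a^2\sum_{b\ne a}w_b^2\le\eta$, and *bad* otherwise. By (8), at most $\Lambda\kappa+\delta$ indices are bad. For a good index,

$$\tau_a:=\mathsf Ew_a^4=1+O(\eta).$$

Let $\mathcal E=\mathcal T_w-\sum_a\tau_ae_a^{\otimes4}$. For a matrix $Y$ of unit Frobenius norm, $\mathsf E(w^\top Yw)^2\le\mathsf E|w|^2|Yw|^2\le1+O(\eta)$. Symmetry and Cauchy–Schwarz then give

$$
\|\mathcal E\|_F^2\le3\sum_{a\ne b}\big\|\mathsf E\,w_aw_b\,ww^\top\big\|_F^2\le4\,\mathsf EF\le\Lambda\kappa+\delta .\tag{9}
$$

#### 2.3.3. Finding candidate directions

Draw an $m\times m$ matrix $\Gamma$ with independent standard Gaussian entries. Compute a top unit eigenvector of

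$$\mathcal M=\mathsf E\,(u^\top\Gamma u)\,uu^\top=\sum_{a,b}\Gamma_{ab}\mathcal M_{ab},\qquad\mathcal M_{ab}=\mathsf E\,u_au_b\,uu^\top .$$

We first bound the variance of this Gaussian series. For a unit vector $v$ and vectors $\zeta_{ab}$ with $\sum|\zeta_{ab}|^2=1$,

$$
\sum_{a,b}\zeta_{ab}^\top\mathcal M_{ab}v\le\big(\mathsf E(u\cdot v)^2|u|^4\big)^{1/2}\Big(\sum_{a,b}\mathsf E(u\cdot\zeta_{ab})^2\Big)^{1/2}\le\chi^2 .
$$

Thus $\|\sum\mathcal M_{ab}^2\|_{\rm op}\le2$. A Gaussian series of symmetric $m\times m$ matrices with this variance bound has norm above $t$ with probability at most $2me^{-t^2/4}$ [20].

Fix a good $a$. With probability at least $1/2$, the series without its $(a,a)$ term has norm at most $4\sqrt{\log2m}$. Independently, $\Gamma_{aa}\ge\sqrt{\log(2m)/\eta}$ with probability at least $(2m)^{-C}$.

The matrix $\mathcal M_{aa}$ is positive semidefinite, and both its trace and its $(a,a)$ entry are $1+O(\eta)$. It is therefore within $O(\sqrt\eta)$ of $e_ae_a^\top$. On the two events above, the computed eigenvector is within $O(\sqrt\eta)$ of $\pm e_a$. Polynomially many draws produce such a vector for every good $a$, except with probability $1/(NT)$.

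Set $\alpha=10^{-3}$ and accept a vector $v$ if $\mathcal T_u(v,v,v,v)\ge1-\alpha$. The vectors just found are accepted.

For any unit $v$ and good $a$, expand $v=v_ae_a+v^\perp$. Every mixed term of $\mathcal T_w(v,v,v,v)$ contains the factor $w_a(w\cdot v^\perp)$, and so is $O(\sqrt\eta)$. Hence

$$\mathcal T_u(v,v,v,v)\le v_a^4+(1-v_a^2)^2+O(\sqrt\eta).$$

An accepted vector therefore has either $v_a^2\le2\alpha$ or $v_a^2\ge1-2\alpha$.

Keep a maximal family $\{v_j\}$ of accepted vectors with pairwise overlaps at most $1/2$ in magnitude. By this dichotomy, each good $a$ has exactly one member with $v_{j,a}^2\ge1-2\alpha$. Call these members *genuine*.

#### 2.3.4. Removing false candidates

The family may contain many other members. To remove them, maximize $\sum_jp_j$ over matrices $Y_j\succeq0$ subject to

$$p_j=\operatorname{tr}Y_j\le1,\qquad v_j^\top Y_jv_j\ge(1-2\alpha)p_j,\qquad\sum_jY_j\preceq I .$$

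Taking $Y_j=e_ae_a^\top$ for the genuine members shows that the optimum is at least the number of good indices. The middle constraint implies

$$\|Y_j-p_jv_jv_j^\top\|_*\le2\sqrt{2\alpha}\,p_j\le0.09\,p_j .$$

Members that are not genuine are of two kinds.

First, suppose $v_{j,a}^2\ge1/2$ for some bad $a$. Then $(Y_j)_{aa}\ge p_j/4$. Since $\sum_jY_j\preceq I$, these members have total weight at most four times the number of bad indices.

Second, suppose $v_{j,a}^2<1/2$ for all $a$. Acceptance gives

$$\mathcal E\cdot(v_j\otimes v_j\otimes Y_j)\ge\big(1-\alpha-0.09-\tfrac12-O(\eta)\big)p_j\ge p_j/4 .$$

Let $p$ be the total weight of these members. Summing over them,

$$\frac p4\le\|\mathcal E\|_F\Big(\sum_{j,l}\operatorname{tr}Y_jY_l\Big)^{1/2}\le\|\mathcal E\|_F\sqrt p .$$

So $p\le\Lambda\kappa+\delta$ by (9).

The members that are not genuine thus have total weight at most $\Lambda\kappa+\delta$. Comparing with the optimum, the same bound holds for the sum of $1-p_j$ over genuine members. Consequently all but $\Lambda\kappa+\delta$ genuine members have $p_j>1/2$, and at most $\Lambda\kappa+\delta$ others do.

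Retain the $m$ members of largest weight, padding arbitrarily if there are fewer. All but $\Lambda\kappa+\delta$ hidden spins are now represented by a genuine member.

#### 2.3.5. Reading off the spins and couplings

For each retained member, output

$$\hat\sigma_j(t)=\operatorname{sign}\mathsf E\big[z_t(u\cdot v_j)^3\big].$$

Suppose $v_j$ is genuine for $a$, and relabel so that $v_{j,a}>0$. Then $u\cdot v_j=w_a+w\cdot\zeta$ with $|\zeta|\le2\sqrt\alpha+2\eta$. By Cauchy–Schwarz, the argument of the sign is within $1/4$ of $\beta_t=\mathsf E[z_tw_a^3]$ at every time. Also $|\beta_t|\le1+O(\eta)$.

Define

$$\bar y_t=\mathsf E[y_tw_a^3]=\tau_a\sigma_a(t)+\varphi(t),$$

where $\varphi(t)$ is a linear form in the spins other than $a$. Cauchy–Schwarz gives $\langle(\beta-\bar y)^2\rangle\le\tau_a\mathsf E[w_a^2R]$. By (7), the sum of these quantities over good $a$ is at most $C\kappa$.

If $\hat\sigma_j(t)\ne\sigma_a(t)$, then either $|\beta_t-\bar y_t|\ge1/8$ or $|\varphi(t)|\ge1/2$. The second event can be bounded by the first. If $|\varphi|\ge1/2$ and $\sigma_a\varphi>0$, then $|\bar y_t|\ge\tau_a+1/2$, which forces $|\beta_t-\bar y_t|\ge1/8$.

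Given the past and the other spins at time $t$, the spin $\sigma_a(t)$ takes each sign with probability at least $e^{-2B}/2$, provided $|f_a(t-1)|\le B$. There are only $2^{O(N^2)}$ threshold functions on the cube, so (2) applies to all linear forms $\varphi$ at once. Therefore

$$
\langle\mathbf 1\{|\varphi|\ge\tfrac12\}\rangle\le2e^{2B}\langle\mathbf 1\{|\beta-\bar y|\ge\tfrac18\}\rangle+\langle\mathbf 1\{|f_a(t-1)|>B\}\rangle+\delta .
$$

Apply Markov's inequality, sum over $a$, and use (A3). Each unrepresented spin adds at most 4 to the squared error. We obtain

$$\|\hat\Sigma-\Sigma\|^2\le\Lambda(\kappa+m\epsilon)+\delta .$$

Finally, let $(\hat J,\hat K)$ minimize $\|\hat H-J'S-K'\hat\Sigma\|$ subject to $\|K'\|_{\rm op}\le\gamma$. Comparing with the true couplings,

$$\|(\hat J-J)S+(\hat K-K)\Sigma\|\le2\gamma\sqrt\kappa+2\gamma\|\hat\Sigma-\Sigma\| .$$

The first bound in (3) completes the proof of Lemma 2. ∎

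## 3. Analytical results

### 3.1. General networks

**Theorem.** *There are an absolute constant $C$ and a randomized algorithm, running in time $(NT)^C$, with the following property. Put $\Lambda=Ce^{CB}$, and assume (A1), $T\ge N^C$ and $\gamma\ge\Lambda$. For any initial state, outside an event of probability $C/N$, the following hold whenever (A2) and (A3) do.*

*(a) The fraction of incorrectly inferred hidden states is at most*

$$
\varepsilon_*=\Lambda\left[e^{-\gamma^2/\Lambda}+\Big(1+\frac{n}{m\gamma^2}\Big)\epsilon\right]+\frac{N^C}{\sqrt T},
$$

*and $\|\hat J-J\|_F^2+\|\hat K-K\|_F^2\le m\gamma^2\varepsilon_*$. If $\|M\|_{\rm op}\le e^B$, then also $\|\hat L-L\|_F^2+\|\hat M-M\|_F^2\le m\varepsilon_*$.*

*(b) If $\epsilon=0$ and $\gamma^2\ge\Lambda\log(NT)$, then every state $\sigma_a(t)$, $1\le t\le T$, is inferred correctly. The output $\hat W$ is the maximum-likelihood estimate from the complete trajectory $x(1),\dots,x(T)$. Each of its rows has Euclidean error at most $\Lambda\sqrt{N\log N/T}$.*

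*Proof of (a).* Start from $\hat K=0$ and $r^2=4m$, and alternate Lemmas 1 and 2. Choose $\lambda=\gamma/\Lambda_0\ge1$, with $\Lambda_0$ twice the product of the factors $\Lambda$ in the two lemmas. A guess of radius $r$ is then replaced by one of radius $r'$, where

$$r'^2\le\tfrac12r^2+\Lambda\big(me^{-\lambda^2/2}+n\epsilon/\gamma^2+m\epsilon\big)+\delta .$$

After $O(\log T)$ rounds we may take $r^2=m\varepsilon_*$. This proves the claims for $\Sigma$, $J$ and $K$.

For the hidden rows, choose $\hat\sigma(T+1)$ arbitrarily. Minimize

$$\Big\langle\sum_a\big[\psi(f'_a(t))-\hat\sigma_a(t+1)f'_a(t)\big]\Big\rangle,\qquad f'=L's+M'\hat\sigma,\qquad\|M'\|_{\rm op}\le e^B .$$

Let $\Theta=(\hat L-L,\hat M-M)$, and let $\hat X$ stack $S$ and $\hat\Sigma$. At the true couplings, the gradient with respect to the fields is $-\Xi_{\rm h}$ plus a matrix of norm at most $\Lambda r$. This follows from (A3), $\psi''\le2$ and $\|\hat\Sigma-\Sigma\|\le r$. By (3),

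$$(\Xi_{\rm h},\Theta\hat X)\le(2r+\delta)\|\Theta\|_F,\qquad\|\Theta\|_F\le\Lambda\|\Theta X\|\le\Lambda(\|\Theta\hat X\|+r).$$

Strong convexity now gives $\|\Theta\hat X\|^2\le\Lambda(r\|\Theta\hat X\|+r^2)$. Hence $\|\Theta\|_F\le\Lambda r$, which proves (a) after enlarging $C$.

*Proof of (b).* Here the iteration reaches $r^2\le\delta$, so $\hat J$ and $\hat K$ have Frobenius error at most $N^{-3}$. We remove the remaining hidden errors one time step at a time.

Fix $t$, and consider the loss

$$\sum_i\big[\psi(f_i')-s_i(t+1)f_i'\big],\qquad f'=\hat Js(t)+\hat K\sigma',$$

as a function of $\sigma'\in\mathbb R^m$. Its Hessian is at least $\frac12e^{-2B}\gamma^2I$. Its gradient at $\sigma(t)$ is column $t$ of $-K^\top\Xi$, up to $O(1)$ in each entry. By Hoeffding's inequality, all these entries are at most $C\gamma\sqrt{\log NT}$ in magnitude, for all $t$, except with probability $1/N$.

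Suppose $\hat\sigma(t)$ has at most $k$ errors. Minimize the loss over $|\sigma'-\hat\sigma(t)|_1\le2k$, a set that contains $\sigma(t)$. The minimizer satisfies

$$\tfrac14e^{-2B}\gamma^2\,|\sigma'-\sigma(t)|^2\le4k\,C\gamma\sqrt{\log NT}.$$

The hypothesis on $\gamma$ gives $|\sigma'-\sigma(t)|^2\le k/2$, so $\operatorname{sign}\sigma'$ has at most $k/2$ errors. Starting from $k=m$, all errors vanish after $O(\log 2m)$ repetitions.

Now run ordinary logistic regression on the completed trajectory. At a true row of $W$, the gradient has norm at most $C\sqrt{N\log N/T}$ by Azuma's inequality. Within distance $N^{-1/2}$ of that row, all fields are at most $B+1$, so the Hessian is at least $I/\Lambda$ by (3). Convexity gives the stated error. ∎

### 3.2. Gaussian and binary bonds

In the ensembles of [3], each bond is present independently with probability $c$. Nonzero bonds are centred Gaussian or symmetric binary. Their standard deviations in $J$, $K$ and $L$ are

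$$g/\sqrt{2nc},\qquad g/\sqrt{2mc},\qquad g/\sqrt{nc}.$$

We also allow bonds in $M$ with standard deviation $g_M/\sqrt{mc}$, where $0\le g_M\le g$. Fix any $g>0$ and $c\in(0,1]$.

Suppose the data consist of independent trials $x(0),\dots,x(\ell)$, with fixed $\ell\ge2$. Each trial starts from a uniformly random state, and only its visible spins are recorded.

The proofs carry over as follows. Treat each initial state as generated by zero fields. Let the $T$ columns be the configurations that have a successor in their trial. For the hidden rows, use those that have two successors. Initial states make up at least a fraction $1/\ell$ of either set, so (A2) holds on both once $e^{4B}\ge\ell$.

**Corollary 1.** *Let $T=N^{C'}$, with $C'$ a sufficiently large constant. There are positive constants $\rho_0,c_1,C_1$, depending only on $g,c,\ell,C'$, such that as $N\to\infty$:*

*(i) If $m\le n\exp(-C_1\sqrt{\log N})$, then with probability $1-o(1)$ the hidden states in all $T$ columns are recovered exactly. Each row of $W$ has error at most $N^{1/2+o(1)}/\sqrt T$. For binary bonds, rounding recovers $W$ itself.*

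*(ii) If $m/n=\rho\le\rho_0$ is fixed, put $\varepsilon=\exp[-c_1\log^2(1/\rho)]$. With probability at least $1-\varepsilon-o(1)$, the fraction of wrong hidden states is at most $\varepsilon$. The squared Frobenius errors are at most $\varepsilon n$ for $J,K$, and at most $\varepsilon m$ for $L,M$.*

For comparison, $\|J\|_F^2$ and $\|K\|_F^2$ are of order $n$, and $\|L\|_F^2$ is of order $m$.

*Proof.* We use the following bound [21, Theorem 5.39]. An $n\times m$ matrix with independent isotropic sub-Gaussian rows has all singular values in $\sqrt n\pm(C_2\sqrt m+t)$, except with probability $2e^{-c_2t^2}$. The constants depend only on the sub-Gaussian norm.

For small $m/n$ this gives (A1), with $\gamma^2=(1+O(\eta))g^2n/(2m)$. For large $B$ it also gives $\|M\|_{\rm op}\le e^B$, except with probability $2e^{-c_2B^2}$. The bound $\|W\|_F\le N$ follows from Markov's inequality.

The fields are controlled by a cavity argument. Compare (1) with the dynamics in which spin $k$ is replaced by independent fair signs. For every $W$, a path of length $t$ is at most $2^t$ times as likely under (1) as under the modified dynamics. In the modified dynamics, $x(t)$ is independent of row $k$ of $W$. The field $f_k(t)$ is then sub-Gaussian with variance parameter at most $2g^2/c$. Averaging over both disorder and dynamics,

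$$P\big(|f_k(t)|>h\big)\le2^{t+1}\exp\big(-ch^2/4g^2\big).\tag{10}$$

For (i), take $B$ to be a large multiple of $\sqrt{\log N}$. A union bound in (10) gives $\epsilon=0$, and part (b) of the theorem applies.

For (ii), take $B$ to be a small multiple of $\log(1/\rho)$, so that $\Lambda\le\rho^{-1/4}$ for small $\rho$. By (10), the mean of $\omega(f_k(t))$ is at most $e^{-2c_3B^2}$ for some $c_3>0$. Markov's inequality gives (A3) with $\epsilon=e^{-c_3B^2}$, except with probability $O(\epsilon)$. Part (a) applies. ∎

### 3.3. Sparse, strong bonds

Suppose every row of $W$ has $\ell_1$ norm at most a constant $B$, which may be large. Then the assumptions on the fields hold along every trajectory.

**Corollary 2.** *Let each visible spin independently receive couplings $\pm g$, with random signs, from $d$ uniformly chosen hidden spins. Let $J,L,M$ be arbitrary subject to the row bound. There is a constant $C_3=C_3(B,g)$ such that, if $T\ge N^C$ and*

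$$m\le\frac{n}{C_3\log(NT)},$$

*then conclusion (b) holds with probability $1-O(1/N)$, for a single trajectory with any initial state.*

*Proof.* The matrix $K^\top K$ is a sum of $n$ independent positive semidefinite matrices of norm $dg^2$. Its mean is $(ndg^2/m)I$. By the matrix Chernoff bound [20], its eigenvalues are within a factor $1\pm\eta/2$ of this value, except with probability $2m\exp(-\eta^2n/12m)$. Thus (A1) holds with $\gamma^2$ of order $ndg^2/m$. ∎

The dependence on $\gamma$ in the inference error has the right form, even when $W$ is known. Reveal every spin except $\sigma_a(t)$. Each of its two values has prior probability at least $e^{-2B}/2$. The two resulting laws of $x(t+1)$ have relative entropy $D\le2\sum_kW_{ka}^2$.

For two laws $P,P'$ at relative entropy $D$, one has $\sum\min(P,P')\ge e^{-D}/2$ [22, Lemma 2.6]. Every estimator therefore errs with probability at least

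$$\tfrac14\exp\big(-2B-2\gamma^2-2\|M\|_{\rm op}^2\big).$$

For bounded $B$ and $\|M\|_{\rm op}$, the error rate cannot fall faster than exponentially in $\gamma^2$. A vanishing expected number of errors requires $\gamma^2$ of order at least $\log(mT)$. For $T$ polynomial in $N$, this matches part (b) up to a constant factor.

### 3.4. Comparison with BP and TAP

The methods of [1–3] approximate the expectation step and then search locally. Their accuracy, including the $1/\sqrt T$ decay of the error in [3], is supported by simulations.

Under the assumptions of part (b), that rate is now proved, with no initial guess and with hidden-to-hidden couplings. The estimator equals the one obtained when the hidden spins are observed. Corollary 1 holds at every fixed coupling strength, including the strongly coupled, fully connected regime in which [3] reports convergence problems.

The improvement is in guarantees and scope. Our polynomial bounds have large exponents, and we make no claim of a practical advantage at the network sizes simulated in [3].

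## 4. Discussion

The contraction rests on the discreteness of the hidden states. A guess with squared error $r^2$ has only $O(r^2T)$ wrong entries, so thermal noise can mislead the fit of the fields only by an amount proportional to $r^2$. The proportionality factor is small when hidden spins have strong total output. Lemma 2 converts the improved fields back into spins while keeping this linear dependence.

The main gap concerns a single long trajectory of the dense ensembles. The theorem applies to it whenever (A2) and (A3) hold, but we have not proved that they do. Fast relaxation would suffice. Suppose that from every state the chain is within total variation $T^{-2}$ of stationarity after $o(\log^2N)$ steps. For polynomial $T$ and a start independent of $W$, equation (10) then bounds all fields by $B=o(\log N)$ with high probability. Part (b) follows for $m\le n^{1-c_0}$, for any fixed $c_0>0$.

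Two further restrictions remain. At fixed $m/n$, our bound on the coupling error has a floor that does not vanish as $T\to\infty$. Errors in the hidden states are unavoidable there, but consistent estimation of the couplings may still be possible. Also, (A1) asks for nearly equal singular values of $K$, and extending Lemma 2 to any bounded condition number would admit more heterogeneous networks.
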